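# A locally mediated Gibbs-field reformulation of finite quantum networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell's theorem leaves room for descriptions of quantum phenomena in which all correlations are mediated by variables localized in spacetime, provided these variables may depend on later inputs. Argaman recently formulated the framework for such descriptions, that of spacetime-local Gibbs fields, and asked whether it contains a general reformulation of quantum mechanics. The known examples cover a single spin and certain maximally entangled states. The present work answers the question affirmatively for all finite networks of finite-dimensional quantum systems. Each link carries $n$ unit vectors and a current. Each device is assigned a strictly positive, time-reversal-symmetric weight which involves only its own setting, outcome and links. The predictions are exactly those of Born's rule mixed with white noise, and the noise vanishes as $n\to\infty$. Making $n$ itself a local variable gives a single theory of any prescribed accuracy for networks of all sizes. The quantum state is shown to be a second moment of the epistemic state, so that the analogy between the two becomes an identity. The price is a number of variables per link which is exponential in the size of the network.

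## I. Introduction

In 1948, Feynman expressed quantum mechanics (QM) as a sum over histories in spacetime [1]. The weight of each history is a product of local factors, but the factors are complex, and so no history has a probability. He later asked whether a local machine operating with ordinary probabilities could imitate QM, and concluded that it could not [2]. The obstacle is Bell's theorem [3].

That theorem assumes that the hidden variables, or beables, are independent of later inputs. Dropping this assumption while still forbidding signals to the past is called lenient causality, and it allows the correlations to be locally mediated [4]. Concrete models of this type exist for a single spin [5], for a maximally entangled pair [4,6] and for Greenberger–Horne–Zeilinger (GHZ) correlations [7]. Even a partially entangled pair is listed as an open problem in Ref. [4].

Argaman [8] has placed these toy models in a general framework, that of spacetime-local Gibbs fields (SLGF). Given the inputs $I$, the outcomes $O$ and the internal beables $U$ are distributed according to a normalized product of positive local weights. He identified the ontic and epistemic states of such models, and showed that the epistemic state behaves much like the quantum state. Two questions were left open. The first is whether any SLGF theory reproduces QM in general. The second is when the SLGF expression for the predictions, which is a ratio, takes the form of Born's rule.

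The first question is of interest only if the weights follow a fixed rule. For a given experiment, one could always route all the settings and outcomes to one location and insert the quantum probability there by hand. It is therefore required below that the weight of a device be determined by that device alone, whatever it is connected to.

The present work supplies such a rule. It covers arbitrary gates, entangled states, intermediate measurements and feed-forward. For the resulting model it also answers the second question, by recovering the quantum state and Born's rule explicitly from the integrated weights.

Section II defines the model and derives its predictions. Section III determines its ontic and epistemic states. Section IV summarizes the results, works out the case of a partially entangled pair, and discusses the limitations.

## II. Spacetime-Local Gibbs Fields for Quantum Networks

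The first two subsections describe the experiments and the weights. The third derives the predictions, the fourth removes the need to adjust a parameter to the size of the experiment, and the last relates the construction to earlier work.

### A. The Setup

An experiment consists of $V\ge2$ elements $v$ (sources, gates and detectors), each localized in spacetime. They are joined by directed links $e$, forming a connected graph with no directed cycles. Link $e$ represents a quantum system of finite dimension $d_e$.

Element $v$ has a setting $I_v$ and an outcome $O_v$, which takes one of $m_v$ values. QM assigns to it an operator $M_v=M_v(I_v,O_v)$ from the tensor product of its incoming spaces to that of its outgoing spaces, with

$$
\sum_{O_v}M_v^\dagger M_v=1 \tag{1}
$$

for every setting. A source has no incoming links, an absorbing detector has no outgoing links, and a unitary gate has $m_v=1$. Contracting all the operators along the links gives an amplitude $A_I(O)$, and

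$$
P^{\rm QM}_I(O)=|A_I(O)|^2,\qquad \sum_O P^{\rm QM}_I(O)=1 . \tag{2}
$$

The graph and the numbers $d_e$ and $m_v$ belong to the setup and do not depend on the settings. It is convenient to write $D=\prod_e d_e$ and $m=\prod_v m_v$.

This description is general. Mixed states, noise and discarded systems correspond to outcomes which are ignored. Feed-forward corresponds to links carrying orthogonal states. A long link can be subdivided by identity gates, so that all links are short. Finally, links with $d_e=1$ do not affect Eq. (2), so they may be added between neighboring elements to make the graph connected.

### B. The Defining Equations

The model has two parameters, an integer $n\ge2$ and a number $0<\gamma\le1$. The beable on link $e$ is

$$
u_e=(z_e^1,\dots,z_e^n;\,c_e).
$$

The $z_e^a$ are unit vectors in $\mathbb C^{d_e}$, and the index $a$ labels *replicas*. The *current* $c_e$ is an integer modulo $n$. Integration over any of these variables means averaging with the uniform probability measure. Note that each vector belongs to a single link; no beable lives in the many-body Hilbert space.

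At element $v$, let $q_v$ be the sum of the outgoing currents minus the sum of the incoming ones. Let $Z^a_{\rm in}$ and $Z^a_{\rm out}$ be the tensor products of the $z_e^a$ over the incoming and the outgoing links, and define

$$
\tau_v^a=\tfrac12\langle Z^a_{\rm out}|M_v|Z^a_{\rm in}\rangle . \tag{3}
$$

Equation (1) implies $|\tau_v^a|\le\frac12$. The weight of the element is

$$
w_v=n\,\delta_{q_v,1}\prod_{a=1}^n\big(1+2\,{\rm Re}\,\tau_v^a\big)
+\gamma\Big(1+\frac1n\sum_{a\ne b}\tau_v^a\,\bar\tau_v^b\Big), \tag{4}
$$

where the bar denotes complex conjugation and the Kronecker symbol is understood modulo $n$. The distribution of all the variables is

$$
P_I(O,U)=\frac1{Z_I}\prod_v w_v , \tag{5}
$$

with $Z_I$ fixed by normalization. This is the SLGF form of Ref. [8], with the links as mesh points and the elements as localities.

The first term of Eq. (4) will be called regular, and the second will be called a kink, by analogy with the Schulman model [5,8]. The regular term is nonnegative. The bracket in the kink term equals

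$$
1-\frac1n\sum_a|\tau_v^a|^2+\frac1n\Big|\sum_a\tau_v^a\Big|^2\ \ge\ \frac34 ,
$$

so $w_v$ is strictly positive.

The weights refer to no basis and to no foliation of spacetime. They are also symmetric under time reversal. Reversing every link and replacing $M_v\to M_v^\dagger$ and $c_e\to-c_e$ leaves $q_v$ unchanged and conjugates $\tau_v^a$, and Eq. (4) is invariant under this conjugation. The arrow of time enters only through Eq. (1).

### C. The Predictions

All the results below follow from one property: the form of Eq. (4) is preserved when elements are merged.

Let $R$ be a connected set of $r$ elements. Its internal links have both ends in $R$, and its open links have one end in $R$. Let $D_R$ be the product of the internal dimensions, $M_R$ the contraction of the $M_v$ along the internal links, and $q_R$ the net outgoing current on the open links. With $Z^a_{\rm in}$ and $Z^a_{\rm out}$ now referring to the open links, define

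$$
\tau_R^a=\frac{\langle Z^a_{\rm out}|M_R|Z^a_{\rm in}\rangle}{2^rD_R},\qquad
\alpha_r=(1+\gamma)^r-1,\qquad
\beta_r=\Big(1+\frac\gamma n\Big)^r-1 .
$$

**Composition rule.** *Integrating $\prod_{v\in R}w_v$ over the internal links gives*

$$
w_R=n\,\delta_{q_R,r}\prod_a\big(1+2\,{\rm Re}\,\tau_R^a\big)+\alpha_r+\beta_r\sum_{a\ne b}\tau_R^a\,\bar\tau_R^b . \tag{6}
$$

To prove this, expand the product according to the set $K\subseteq R$ of elements at which the kink term is chosen. Each resulting term is a function of the currents times a function of the vectors, and the two can be averaged separately.

*The currents.* Suppose $K$ is not empty. Choose a spanning tree of $R$ rooted at a kink, and average over the tree links in order of increasing distance from the root. When the link between an element $v$ and its parent is reached, the parent's constraint is absent or has already been removed. The link thus appears at most in the factor $n\delta_{q_v,1}$, whose average is 1. The total current average is therefore 1.

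If $K$ is empty, choose any root. Since $\sum_{v\in R}q_v=q_R$, the root's constraint may be replaced, given the others, by $q_R=r$. This involves no internal link, so the same procedure leaves the factor $n\delta_{q_R,r}$.

*The vectors.* Write $2\,{\rm Re}\,\tau=\tau+\bar\tau$ and expand into monomials. In each monomial, element $v$ contributes one of the factors $1$, $\tau_v^a$ or $\bar\tau_v^a$ for replica $a$. (At a kink this is guaranteed by the condition $a\ne b$.) Label these three choices by $s_v^a=0,+1,-1$.

Consider an internal link $e$ from $v$ to $v'$. The factor $\tau_v^a$ is antilinear in $z_e^a$, and $\tau_{v'}^a$ is linear in it. Multiplying $z_e^a$ by $e^{i\theta}$ thus multiplies the monomial by $\exp[i\theta(s_{v'}^a-s_v^a)]$. The average vanishes unless $s_v^a=s_{v'}^a$. As $R$ is connected, each replica must make the same choice at all the elements of $R$.

The average of $|z_e^a\rangle\langle z_e^a|$ is the identity divided by $d_e$. Averaging $\prod_v\tau_v^a$ therefore performs the contraction and gives $\tau_R^a$. In particular, $|\tau_R^a|\le2^{-r}$. The three uniform choices contribute $1$, $\tau_R^a$ and $\bar\tau_R^a$, respectively.

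*The sum over $K$.* For empty $K$, every replica has all three choices, which gives the first term of Eq. (6). For $|K|=j\ge1$, uniformity forces all the kinks to select the constant, or all of them to select the same ordered pair $(a,b)$. The factors at the regular elements are then determined. The contribution is

$$
\gamma^j+\Big(\frac\gamma n\Big)^j\sum_{a\ne b}\tau_R^a\,\bar\tau_R^b . \tag{7}
$$

Summing over the nonempty sets $K$ gives the coefficients $\alpha_r$ and $\beta_r$, and completes the proof.

Now let $R$ be the whole network. There are no open links, so $q_R=0$, and $\tau_R^a$ equals $\tau\equiv A_I(O)/(2^VD)$ for every replica. The total weight of the outcomes $O$ is

$$
W_I(O)=n\,\delta_{0,V}\,(1+2\,{\rm Re}\,\tau)^n+\alpha_V+B\,P_I^{\rm QM}(O),
\qquad B=\frac{n(n-1)\beta_V}{4^VD^2}. \tag{8}
$$

For $n>V$ the first term vanishes. This is the purpose of the current: every regular element emits one unit, so there must be a kink somewhere to absorb it. Equation (2) then gives $Z_I=m\alpha_V+B$, which does not depend on the settings. Since $\alpha_V\le2^V\gamma$ and $\beta_V\ge V\gamma/n$, the main result follows.

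**Result 1.** *For every network, all settings and every $n>V$, the model of Eqs. (3)–(5) predicts*

$$
P_I(O)=(1-\epsilon)\,P_I^{\rm QM}(O)+\frac\epsilon m,\qquad
\epsilon=\frac{m\alpha_V}{m\alpha_V+B}\le\frac{8^VD^2m}{(n-1)V}. \tag{9}
$$

*The number $\epsilon$ is independent of the settings, and QM is reproduced as $n\to\infty$.*

Several remarks are in order. First, some limit is unavoidable, because strictly positive weights cannot give the vanishing probabilities of QM. The limit $n\to\infty$ plays the role of the limit of vanishing width in the Schulman model.

Second, signal causality and signal locality hold exactly at finite $n$. The noise term does not involve the inputs, so any marginal which is independent of a setting in QM is independent of it here as well.

Third, by Eq. (7), a set of $j$ kinks has total weight $\gamma^j[\,m+n^{1-j}(n-1)4^{-V}D^{-2}]$. Only $j=1$ grows with $n$. In the limit there is exactly one kink, and it is equally likely to occur at any element. The modulus squared in Born's rule arises from the pairs of replicas which meet at this kink.

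Finally, the derivation holds unchanged if each $z_e^a$ is restricted to the $3d_e$ vectors obtained by multiplying an orthonormal basis by the cube roots of unity. All the beables can thus be taken to have finitely many values.

### D. One Theory for All Sizes

In Result 1, the value of $n$ needed for a given accuracy depends on the network. This dependence can be removed by letting the model choose $n$.

Give each link an additional beable, its *level* $\ell_e=1,2,\dots$, which is summed over. A link of level $\ell$ carries the variables of Sec. II B with $n=2^\ell$. Let $w_v^{(\ell)}$ denote Eq. (4) with

$$
n=2^\ell,\qquad\gamma=2^{-\ell^2},
$$

and let $h_v=\lceil\log_2(8m_v\prod_{e\ni v}d_e)\rceil$, a number determined by the element alone. Fix an integer $\kappa\ge2$. The new weight is

$$
\tilde w_v=\prod_{e\ni v}2^{-\ell_e^2}+
\begin{cases}
2^{2\kappa h_v\ell}\,w_v^{(\ell)}&\text{if all links of }v\text{ have the same level }\ell,\\[2pt]
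0&\text{otherwise.}
\end{cases} \tag{10}
$$

It is strictly positive, local and time-reversal symmetric. The beable spaces and the weights now contain no reference to the size or shape of the network.

**Result 2.** *For every network and all settings, the model of Eq. (10) is normalizable, and its predictions obey*

$$
\frac12\sum_O\big|P_I(O)-P_I^{\rm QM}(O)\big|\ \le\ 4\cdot8^{-(\kappa-1)V}. \tag{11}
$$

For the proof, put $H=\sum_vh_v$ and $G=2^{\kappa^2H^2}$. Each link has two ends, so $2^H\ge8^VD^2m$. Also $h_v\ge3$, so $H\ge3V$. For any integer $x$,

$$
\sum_{\ell\ge1}2^{2x\ell-\ell^2}=2^{x^2}\sum_{\ell\ge1}2^{-(\ell-x)^2}<3\cdot2^{x^2}. \tag{12}
$$

If the second term of Eq. (10) is chosen at every element, all the links share one level. The contribution is then the sum over $\ell$ of $2^{2\kappa H\ell}$ times Eq. (8). The total weight is accordingly

$$
S\,P_I^{\rm QM}(O)+E_1+E_2+E_3 .
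$$

Here $S$, $E_1$ and $E_2$ come from the third, second and first terms of Eq. (8), and $E_3$ collects all the other choices. All four are nonnegative, and they are bounded as follows.

1. The sum $S$ converges because $B\le2^Vn\gamma$. Keeping only the term $\ell=\kappa H$, and using $n(n-1)\beta_V\ge(n-1)V\gamma\ge n\gamma$, gives $S\ge2^{\kappa H}G/(4^VD^2)$.

2. From $\alpha_V\le2^V\gamma$ and Eq. (12), $E_1\le3\cdot2^VG$.

3. Only levels with $n\le V$ contribute to $E_2$. There are at most $V$ of them, and each has $\ell\le H/3$, so that $2^{2\kappa H\ell}\le G^{1/3}$. Moreover, $(1+2\,{\rm Re}\,\tau)^n\le(1+2^{1-V})^V<3$. Hence $E_2\le3V^2G^{1/3}\le G$.

4. Let $N$ be the nonempty set of elements at which the first term of Eq. (10) is chosen. The other elements split into connected components $R$, each with a common level $\ell$ and at least one open link leading to $N$. That link supplies a factor $2^{-\ell^2}$. Averaging Eq. (6) over the open links gives $1+\alpha_r\le2^r$. By Eq. (12), the component contributes at most $6^r2^{\kappa^2H_R^2}$, where $H_R=\sum_{v\in R}h_v$. A link with both ends in $N$ contributes $\sum_\ell2^{-2\ell^2}<1$. Since $\sum_RH_R\le H-3$ and there are fewer than $2^V$ sets $N$, one has $E_3\le12^V2^{\kappa^2(H-3)^2}\le G$.

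Thus $E_1+E_2+E_3\le4\cdot2^VG$ for each $O$. The left-hand side of Eq. (11) is at most $\sum_O(E_1+E_2+E_3)/S$, which is bounded by

$$
4\cdot8^VD^2m\,2^{-\kappa H}\le4\cdot2^{-(\kappa-1)H}.
$$

As $H\ge3V$, this proves Eq. (11).

For example, $\kappa=20$ gives an error below $10^{-33}$ for every network. In this version the weights are unbounded functions of the level, and signal causality is guaranteed only to the accuracy of Eq. (11). The rest of this work uses the simpler model of Eq. (4), with $n>V$.

### E. Other Stochastic Approaches

Several ingredients of the construction have precedents, which are identified here.

**Schulman-type models:** The idea that a single localized anomaly, placed anywhere in the experiment, reconciles the preparation with the measurement is Schulman's [5]. Wharton [6] and Neder and Argaman [7] extended it to entangled spins. Weerasinghe has shown that a simple extension of these weights to repeated passive readouts allows signaling [9]. In Result 1, readouts are ordinary elements and no such problem arises.

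**Weak values:** Wharton, Sutherland, Amza and Saslow associate localized, covariant quantities with the qubits of a general circuit [10]. These are calculated from the state vectors of the whole circuit, and are not generated by a product of local weights.

**Positive representations of complex weights:** Salcedo [11], Weingarten [12] and Wosiek [13] replace a complex weight by a positive one on an enlarged space, so as to reproduce averages of analytic observables. Here the outcomes themselves are variables of the positive distribution.

**Classical ensembles:** Smolin's real ensemble [14] also uses many copies of a system, each with a phase, but the copies interact nonlocally. Wetterich embeds quantum systems in classical statistics [15], with the quantum state extracted from the classical distribution, as it is in Sec. III B.

**A signal on a uniform background:** Obtaining a quantum probability as a small excess in a count over pairs of paths is the method of Adleman, DeMarrais and Huang [16]. A related observation is that a sufficiently diluted quantum state admits a classical description [17]. The step added here is to amplify the excess until it dominates the background, using only local factors and a current which enforces the presence of a kink.

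## III. The State of the System at Time $t$

A time $t$, or any spacelike surface, divides the elements into a past set of $r$ elements and a future set of $r'=V-r$ elements. The links which are cut all point from the past to the future. For simplicity, both sets are taken to be connected.

Contracting the past operators gives a vector $|\psi_t\rangle$ in the tensor product of the cut links, a space of dimension $d_C$. This is the quantum state, with its squared norm equal to the quantum probability of the past outcomes. Contracting the future operators gives a bra $\langle\phi_t|$, and $A_I(O)=\langle\phi_t|\psi_t\rangle$.

### A. The Ontic State

Following Ref. [8], the ontic state $U_t$ consists of the beables on the cut links, and

$$
P_I(O,U_t)=\frac{w_{\le t}(U_t)\,w_{>t}(U_t)}{Z_I}, \tag{13}
$$

where $w_{\le t}$ and $w_{>t}$ are the integrated weights of the past and the future. Both are given explicitly by Eq. (6), with

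$$
\tau^a_{\le t}=\lambda\,\langle Z^a|\psi_t\rangle,\qquad
\tau^a_{>t}=\lambda'\,\langle\phi_t|Z^a\rangle . \tag{14}
$$

Here $Z^a$ is the tensor product of the vectors of replica $a$ on the cut. The constants $\lambda$ and $\lambda'$ are the factors $1/(2^rD_R)$ of the two sets, and satisfy $\lambda\lambda'/d_C=1/(2^VD)$.

Denote the first terms of Eq. (6) for the past and the future by $p_\psi$ and $p_\phi$. Each is a normalized probability density for $U_t$, under which the replicas are independent and identically distributed.

**Result 3.** *For fixed settings and outcomes with $A_I(O)\ne0$,*

$$
\lim_{n\to\infty}\int dU_t\,\Big|P_I(U_t|O)-\frac{r'}{V}\,p_\psi(U_t)-\frac rV\,p_\phi(U_t)\Big|=0 . \tag{15}
$$

To see this, write $w_{\le t}=p_\psi+k$ and $w_{>t}=p_\phi+k'$. The remainders $k$ and $k'$ are nonnegative, being integrals of terms with at least one kink. The product $p_\psi p_\phi$ vanishes, because the two conditions on the current are incompatible for $n>V$. The integral of $kk'$ is $\alpha_r\alpha_{r'}+n(n-1)\beta_r\beta_{r'}|\tau|^2$, which remains bounded as $n\to\infty$.

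Under $p_\psi$, the numbers $\tau^a_{>t}$ are independent, identically distributed and bounded, with mean $\lambda\lambda'\langle\phi_t|\psi_t\rangle/d_C=\tau$. Since $n\beta_{r'}\to\gamma r'$, the law of large numbers shows that $k'/n$ converges in mean to $\gamma r'|\tau|^2$. In the same way, $k/n$ converges in mean to $\gamma r|\tau|^2$ under $p_\phi$. Dividing by $W_I(O)/n$, which tends to $\gamma V|\tau|^2$, gives Eq. (15).

The meaning is simple. If the kink lies in the future of $t$, the replicas are distributed according to the forward-evolving state, and their average $\frac1n\sum_aZ^a$ approaches $\lambda|\psi_t\rangle/d_C$. If the kink lies in the past, they are distributed according to the backward-evolving state instead. The two vectors of the two-state formalism [18] thus appear as alternatives. This generalizes the behavior described in Ref. [8] for the Schulman spin, which is found near either its initial or its final direction.

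The density $p_\phi$ does not depend on the preparation. Consider two choices of the past settings, followed by the same future settings, and a list of outcomes which QM allows for both. By Eq. (15), the two conditional ontic distributions have an overlap of at least $r/V$ in the limit. This is an explicit instance of the way in which lenient causality avoids the conclusion of Pusey, Barrett and Rudolph [19].

### B. The Epistemic State

The epistemic state of Ref. [8] is the past weight $w_{\le t}$. Equations (6) and (14) show that, for a given setup, it depends on the past inputs and outcomes only through $|\psi_t\rangle$. Conversely, the quantum state can be recovered from it. For any function $w$ of the ontic state, define the two-replica moment

$$
\mathcal M[w]=\int dU_t\;w(U_t)\,|Z^1\rangle\langle Z^2| . \tag{16}
$$

**Result 4.** *Let $\tilde\rho_t=|\psi_t\rangle\langle\psi_t|$ and $\Pi_t=|\phi_t\rangle\langle\phi_t|$. Then*

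$$
\mathcal M[w_{\le t}]=\frac{(1+\beta_r)\lambda^2}{d_C^2}\,\tilde\rho_t,\qquad
\mathcal M[w_{>t}]=\frac{(1+\beta_{r'})\lambda'^2}{d_C^2}\,\Pi_t, \tag{17}
$$

*and*

$$
\int dU_t\;w_{\le t}\,w_{>t}=\alpha_V+B\,{\rm Tr}(\tilde\rho_t\Pi_t). \tag{18}
$$

*All the coefficients are independent of the settings and the outcomes.*

For the first identity, insert Eq. (6) into Eq. (16). By the phase argument of Sec. II C, a monomial survives only if it contains $\tau^1_{\le t}\bar\tau^2_{\le t}$ and no factor from any other replica. This monomial has coefficient 1 in the first term of Eq. (6), after averaging over the currents, and coefficient $\beta_r$ in the last term. The average of $|Z^1\rangle\tau^1_{\le t}$ is $\lambda|\psi_t\rangle/d_C$, and replica 2 gives the adjoint of this.

The second identity follows in the same manner, with the surviving monomial $\bar\tau^1_{>t}\tau^2_{>t}$. Equation (18) is Eq. (8) for $n>V$.

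Let $m_{>t}$ be the number of lists of future outcomes. Equation (1) implies $\sum_{O_{>t}}\Pi_t=1$. The conditional predictions are therefore

$$
P_I(O_{>t}|O_{\le t})=\frac{\alpha_V+B\,{\rm Tr}(\tilde\rho_t\Pi_t)}{m_{>t}\,\alpha_V+B\,{\rm Tr}\,\tilde\rho_t}
\ \xrightarrow[n\to\infty]{}\ {\rm Tr}(\rho_t\Pi_t), \tag{19}
$$

whenever ${\rm Tr}\,\tilde\rho_t>0$, with $\rho_t=\tilde\rho_t/{\rm Tr}\,\tilde\rho_t$. The denominator is independent of the future settings at every $n$, and the SLGF ratio reduces to Born's rule in the limit.

The similarities between $w_{\le t}$ and the quantum state noted in Ref. [8] can now be stated exactly:

- Moving the cut past an element $v$ multiplies $w_{\le t}$ by $w_v$ and integrates over the links which become internal. By the composition rule, this replaces $|\psi_t\rangle$ by $M_v|\psi_t\rangle$. At a gate, this is unitary evolution.
- At a detector, the very same operation, carried out with the observed outcome, is the collapse of the wavefunction.
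- The map $\mathcal M$ is linear. Summing over unobserved outcomes therefore gives the usual mixed states and measurement operators.
- The same map gives the state from the past weight and the measurement operator from the future weight, as time-reversal symmetry requires.
- Entanglement resides in the correlations of $w_{\le t}$ between different links. Each replica in the ontic state is a product of local vectors.

## IV. Discussion

Bell's theorem is often taken to show that entanglement admits no local account in spacetime with ordinary probabilities. The toy models showed that this conclusion depends on the strict arrow of time, but left open the possibility that they succeed only because their examples are special. The results above exclude that possibility for finite networks.

### A. Summary

One local rule, Eq. (4), assigns a positive weight to any quantum device. The rule keeps its form when devices are merged, Eq. (6), with the operators composing exactly as in QM. For a complete experiment it gives Born's rule mixed with a known amount of white noise, Eq. (9). A variant in which the number of replicas is a beable achieves any prescribed accuracy for all networks at once, Eq. (11).

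For large $n$, a typical history contains a single kink. The ontic state on a cut reflects the forward or the backward quantum state, according to the side on which the kink lies, Eq. (15). The density operator and the measurement operator are moments of the two integrated weights, Eq. (17).

### B. Toy-Model Example

Consider a source which prepares

$$
|\Psi\rangle=\cos\chi\,|00\rangle+\sin\chi\,|11\rangle
$$

and sends the qubits to two detectors. The settings select arbitrary orthonormal bases, and the outcomes select vectors $|f\rangle$ and $|g\rangle$ from these bases. The beables on the two links are unit vectors $x^a,y^a\in\mathbb C^2$ and two currents. The three local weights are given by Eq. (4), with

$$
\tau^a=\tfrac12\langle x^a\otimes y^a|\Psi\rangle,\qquad
\tfrac12\langle f|x^a\rangle,\qquad
\tfrac12\langle g|y^a\rangle ,
$$

respectively.

Here $V=3$, $D=4$ and $m=4$. For $\gamma=1$, one has $\alpha_V=7$ and $B=(3n-2/n-1/n^2)/1024$. For $n>3$, Eq. (9) becomes

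$$
P_I(f,g)=(1-\epsilon)\,\big|\langle f\otimes g|\Psi\rangle\big|^2+\frac\epsilon4,\qquad
\epsilon=\frac{28}{28+B}<\frac{10^4}{n}. \tag{20}
$$

The largest value of the Clauser–Horne–Shimony–Holt combination is $(1-\epsilon)$ times its quantum value, $2\sqrt{1+\sin^22\chi}$ [20]. Every entangled $|\Psi\rangle$ thus violates the Bell inequality for sufficiently large $n$. For $\chi=\pi/4$, $n=24000$ suffices.

The dependence on future inputs can be displayed explicitly. Apply Result 3 to the cut which separates the first detector from the other two elements, so that $r=2$ and $r'=1$. With probability $2/3$, the vectors $x^a$ on the way to this detector are drawn from the density $1+{\rm Re}\langle f|x\rangle$. Their mean is then $|f\rangle/4$, which points along a basis vector of the measurement yet to be performed. With probability $1/3$, the kink is at that detector, and the vectors instead reflect the state of the first qubit conditioned on the outcome $g$. Nevertheless, by Eq. (20), the outcome statistics at either detector are independent of the other detector's setting.

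### C. Conclusions

The SLGF framework contains a reformulation of QM for all finite, finite-dimensional experiments with localized settings and outcomes. In particular, the general no-go theorem contemplated in Ref. [8] cannot hold in this domain. Any such theorem must restrict the beables or the weights further.

The main limitation is the cost. By Eq. (9), the noise becomes small only when $n$ is exponential in the size of the network. This is the sign problem of the path integral, expressed as a number of beables. It is consistent with Brogioli's argument, based on standard complexity conjectures, that a broad class of efficiently sampled, post-selected hidden-variable theories cannot reproduce quantum circuits [21]. No claim is made that the present cost is optimal, or that nature uses these particular beables.

The treatment also does not extend to continuum fields, or to predictions such as spectra when they are not cast as experiments of the type in Sec. II A. The local operators $M_v$ are taken over from QM rather than derived. Finally, the outcomes remain primitive variables, shared by all the replicas. Explaining how such variables arise within a detector, a problem raised at the end of Ref. [8], is left open.
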